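\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{cex}[thm]{Counterexample}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ab}{{\alpha\beta}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Necessary and sufficient Liouville conditions]{Necessary and sufficient Liouville conditions for fully nonlinear equations modeled on homogeneous H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B53, 35J70, 35J60; Secondary: 49L25, 35H20.}
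\keywords{Liouville property, Isaacs equation, H\"ormander condition, Carnot group, Heisenberg group, Lyapunov function.}

\begin{abstract}
We characterize the Liouville property for viscosity subsolutions of uniformly subelliptic Bellman and Isaacs equations with drift and potential. The vector fields form any homogeneous H\"ormander system, such as the generators of a Carnot group of any step, and the ellipticity ratio is arbitrary. Suppose that the drift is asymptotically scale invariant, and that the potential is at most $q(\rho)$ and has this size in some cone. Then all bounded nonnegative subsolutions are constant if and only if either the constant $\mu$ of a cell problem on the unit sphere is nonnegative, or $\int^\infty rq(r)\,dr=\infty$. The critical case $\mu=0$ is included. For general coefficients of critical decay we identify the least growth of nonconstant subsolutions. On the Heisenberg group we give an explicit integral test, which is necessary and sufficient for radial data of any size. These results sharpen the sufficient conditions of Bardi and Goffi.
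\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the Liouville property for the degenerate elliptic Isaacs equation
\begin{equation}\label{eq}
F[u]:=\inf_\alpha\sup_\beta\big\{-\Tr(A^\ab D^2_\X u)-b^\ab(x)\cdot D_\X u+c^\ab(x)u\big\}=0\quad\text{in }\R^n,\ n\ge2 .
\end{equation}
Here $D_\X u=(X_1u,\dots,X_mu)$, and $D^2_\X u$ is the symmetric part of the matrix $(X_iX_ju)$. We drop the indices from conditions that hold uniformly in $\alpha,\beta$. The standing assumptions are the following.
\begin{itemize}
\item[(H)] The smooth vector fields $\X=(X_1,\dots,X_m)$ are linearly independent over $\R$ and satisfy H\"ormander's rank condition. They are homogeneous of degree one for the dilations $\delta_rx=(r^{\sigma_1}x_1,\dots,r^{\sigma_n}x_n)$, where $1=\sigma_1\le\dots\le\sigma_n$ are integers.
\item[(A)] The symmetric matrices $A^\ab$ are constant and $\lambda I\le A\le\Lambda I$, with $\lambda>0$. The coefficients $b$ and $c\ge0$ are locally bounded, $b$ is locally Lipschitz, and $c$ is locally equicontinuous.
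\end{itemize}
Condition (H) covers all Carnot groups and the Grushin fields with integer exponent. A \emph{gauge} is a continuous function $N:\R^n\setminus\{0\}\to(0,\infty)$ with $N\circ\delta_r=rN$; we put $N(0)=0$. We fix a gauge $\rho$ that is smooth off the origin, and write $B_r=\{\rho<r\}$, $S_r=\{\rho=r\}$. The property under study is
\begin{equation}\tag{L}\label{L}
\text{every bounded nonnegative viscosity subsolution of \eqref{eq} is constant.}
\end{equation}
If $c\equiv0$, then \eqref{L} says that all subsolutions bounded above are constant, since $(u-t)^+$ is a subsolution together with $u$. The model equation is
\begin{equation}\label{pucci}
\M^-(D^2_\X u)+\inf_\alpha\{c^\alpha(x)u-b^\alpha(x)\cdot D_\X u\}=0,
\end{equation}
where $\M^-(M)=\inf_{\lambda I\le A\le\Lambda I}\{-\Tr(AM)\}$ and $\M^+(M)=-\M^-(-M)$ are Pucci's operators.

\smallskip
We first review the work closest to ours. Liouville theorems for Pucci's inequalities are due to Cutr\`i and Leoni \cite{CL} in $\R^n$, and to Cutr\`i and Tchou \cite{CT} in the Heisenberg group $\He^d$. Gradient terms were treated by radial comparison functions in \cite{CDC,Go}. For uniformly elliptic, positively homogeneous operators $F(D^2u)$, Armstrong, Sirakov and Smart \cite{ASS} showed that the sign of a scaling exponent decides the question. Their proof relies on the Krylov--Safonov theory.

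A different approach uses a \emph{Lyapunov function}, that is, a supersolution outside a compact set which tends to $+\infty$ at infinity. It goes back to Khas'minskii \cite{Kh} and was applied to fully nonlinear equations in \cite{BC}. On Riemannian manifolds, Mari and Pessoa \cite{MP} proved an abstract duality between Liouville properties and the existence of functions of this kind.

Our starting point is the paper \cite{BG1} of Bardi and Goffi. They show that a Lyapunov function implies \eqref{L} for subelliptic operators that obey a subadditivity condition. In $\He^d$ they take the logarithm of the Kor\'anyi gauge $\rho$, and obtain \eqref{L} for \eqref{pucci} provided that
\begin{equation}\label{BGcond}
\sup_\alpha\Big\{b^\alpha\cdot\frac{\eta}{|x_H|^2}-c^\alpha\frac{\rho^4}{|x_H|^2}\log\rho\Big\}\le\lambda-\Lambda(Q-1)\quad\text{for large }\rho
\end{equation}
\cite[Theorem 4.2]{BG1}. Here $Q=2d+2$, $\eta=\rho^3D_\X\rho$, and $x_H$ is the horizontal part of $x$. The sequel \cite{BG2} gives pointwise sufficient conditions of the same type in H-type groups, free groups of step two, and Grushin and Heisenberg--Greiner geometries. Its explicit result for general Carnot groups concerns operators bounded below by $-\lambda\Delta_\X$, which excludes $\M^-$ when $\lambda<\Lambda$.

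More recently, Biagi, Monticelli and Punzo \cite{BMP} studied bounded solutions of linear equations under (H). Their sufficient condition is an integral condition on a radial lower bound for the potential, and their drift must be controlled by the potential.

\smallskip
In this paper we give conditions that are both necessary and sufficient, and we do not assume subadditivity. The main result is Theorem \ref{main}. Suppose that $b$ approaches, at a Dini rate, a field $b_\infty$ homogeneous of degree $-1$. This is the scale at which the threshold \eqref{BGcond} occurs. Let $F_\infty$ be the operator with drift $b_\infty$ and no potential. We show that there is exactly one number $\mu$ for which
\[
F_\infty[\log N]=\mu\,\rho^{-2}\quad\text{in }\R^n\setminus\{0\}
\]
is solved by some gauge $N$. Suppose also that $c\le q(\rho)$ with $q$ nonincreasing, and that $c$ is comparable to $q(\rho)$ in some open cone, however narrow. Then
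\[
\text{\eqref{L} holds}\quad\Longleftrightarrow\quad\mu\ge0\ \text{ or }\ \int_1^\infty r\,q(r)\,dr=\infty .
\]
Moreover, $\mu\ge0$ exactly when the logarithm of \emph{some} gauge is a supersolution for $F_\infty$. So the logarithmic test of \cite{BG1} becomes exact once the gauge is left free. The number $\mu$ plays the role of the exponent in \cite{ASS}. The test on $q$ is classical for Euclidean Schr\"odinger operators; see \cite[Section 13]{Gr} for the linear theory.

Two further results complement this one. Theorem \ref{evans} treats arbitrary coefficients with $|b|=O(\rho^{-1})$ and $c=O(\rho^{-2})$. It produces a nonconstant subsolution $\Phi$ of least growth, and shows that \eqref{L} holds if and only if $\Phi$ is unbounded. Theorem \ref{feller} replaces \eqref{BGcond} by an explicit integral test, which is exact for radial data of any size.

The results have some limits. The drift is horizontal and the matrices $A^\ab$ are constant; for variable matrices we get only sufficient conditions, by comparison with \eqref{pucci}. Outside the classes of Theorems \ref{main} and \ref{feller} we have no explicit criterion. For potentials concentrated on thin sets, Counterexample \ref{thin} shows that the natural integral criterion is false.

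\smallskip
Section \ref{sec:lin} illustrates the change of gauge on a linear equation. Section \ref{sec:gen} contains the general theory, including the local estimates that it needs. Section \ref{sec:heis} treats the Heisenberg group, compares our conditions with earlier ones, and discusses their sharpness.

\section{The method in a linear example}\label{sec:lin}

Write the points of $\He^d=\R^{2d+1}$ as $x=(x_H,t)$, and let
\[
X_i=\partial_i+2x_{i+d}\partial_t,\qquad X_{i+d}=\partial_{i+d}-2x_i\partial_t,\qquad i=1,\dots,d.
\]
Put $s=|x_H|^2$, $\rho^4=s^2+t^2$, $x_H^\perp=(x_{d+1},\dots,x_{2d},-x_1,\dots,-x_d)$ and $\eta=sx_H+tx_H^\perp$. Then
\begin{equation}\label{st}
D_\X s=2x_H,\quad D_\X t=2x_H^\perp,\quad D^2_\X s=2I,\quad D^2_\X t=0,\quad D_\X\log\rho=\eta/\rho^4 .
\end{equation}
The angle $\phi=\arg(s+it)\in J:=[-\pi/2,\pi/2]$ is a smooth function off the origin.

\begin{prop}\label{linear}
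Let $k,l\in C^1(J)$, and let $b$ be a locally Lipschitz drift equal to $k(\phi)D_\X\log\rho+l(\phi)D_\X\phi$ for $\rho\ge1$. Set $\varpi(\phi)=(\cos\phi)^d\exp\int_0^\phi l$. Then \eqref{L} holds for $-\Delta_\X u-b\cdot D_\X u=0$ if and only if
\[
\bar k:=\frac{\int_Jk\varpi}{\int_J\varpi}\le2-Q .
\]
\end{prop}

\begin{proof}
By \eqref{st}, $D_\X\log\rho$ and $D_\X\phi$ are orthogonal, with squared lengths $s/\rho^4$ and $4s/\rho^4$. Also $\Delta_\X\log\rho=2ds/\rho^4$ and $\Delta_\X\phi=-4dt/\rho^4$. Hence $w=\log\rho+\chi(\phi)$ satisfies
\[
\Delta_\X w+b\cdot D_\X w=\frac{s}{\rho^4}\Big(Q-2+k+\frac4\varpi(\varpi\chi')'\Big).
\]
Choose $\chi'=(4\varpi)^{-1}\int_{-\pi/2}^\phi(\bar k-k)\varpi$. The integral vanishes at both ends of $J$, so $\chi'/\cos\phi$ has finite limits there and $\chi\in C^2(J)$. The right-hand side above becomes $(Q-2+\bar k)s/\rho^4$. Thus the logarithm of the gauge $\rho e^{\chi}$ is a supersolution if $\bar k\le2-Q$. Otherwise it is a subsolution and not a solution. Proposition \ref{cell} and Theorem \ref{main} below give the conclusion.
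\end{proof}

For this equation \eqref{BGcond} requires $k(\phi)\le2-Q$ for all $\phi$, whereas only a weighted mean of $k$ matters. The drift may even point outward in a cone. Angular averaging is familiar for linear uniformly elliptic operators \cite[Chapter 6]{Pi}. In the nonlinear degenerate case there is no formula for $\chi$, and we shall construct it as a viscosity solution.

\section{The general case}\label{sec:gen}

All differential inequalities are meant in the viscosity sense. The letters $C$ and $\theta$ denote positive constants that may change from line to line. The local statements also apply when the coefficients are given only on an open subset of $\R^n$.

\subsection{Maximum principles and Lyapunov functions}
Set $\E_K[u]=\M^-(D^2_\X u)-K|D_\X u|$ for $K\ge0$. We use the following strong maximum principle, valid for all H\"ormander systems \cite[Corollary 1.4]{BG0}.
\begin{itemize}
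\item[(SMP)] Let $\Om$ be open and connected, and $K'\ge0$. If $\E_K[z]+K'z\le0$ in $\Om$ and $z$ attains a nonnegative maximum, then $z$ is constant.
\end{itemize}
A nonnegative subsolution of \eqref{eq} satisfies $\E_K[u]\le0$ wherever $|b|\le K$, so (SMP) applies to it.

In Euclidean coordinates the linear operators in \eqref{eq} read $-\Tr(\Sigma\Sigma^TD^2u)-B\cdot Du+cu$, with $\Sigma$ and $B$ locally Lipschitz uniformly in the indices. We recall two standard facts \cite{Is,CIL} about the equation
\begin{equation}\label{res}
\tau v+\inf_\alpha\sup_\beta\{-\Tr(\Sigma\Sigma^TD^2v)-B\cdot Dv+cv+g\}=0\quad\text{in }\R^n,\qquad\tau>0 .
\end{equation}
Here the coefficients are bounded and have a common compact support, $\Sigma$ and $B$ are Lipschitz, and $c\ge0$ and $g$ are equicontinuous.

First, \eqref{res} has a comparison principle and a unique bounded continuous solution. Second, this solution is Lipschitz if $c=0$, $g$ is Lipschitz, and $\tau$ exceeds a constant depending only on $\Sigma$ and $B$. Indeed, at a maximum point of $v(x)-v(y)-|x-y|^2/(2\eps)$ the theorem on sums gives
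\[
\tau(v(x)-v(y))\le C_0|x-y|^2/\eps+\mathrm{Lip}(g)|x-y|,\qquad C_0=C_0(\Sigma,B).
\]
For $\tau\ge4C_0$ the maximum is therefore at most $C\eps$ for every $\eps>0$, which is a Lipschitz bound.

\begin{lemma}\label{diff}
Let $|b|\le K$ in an open set $\Om$. Suppose that $F[u]\le f$ and $F[v]\ge g$ in $\Om$, with $f,g$ continuous. Then $z=u-v$ satisfies
\[
\E_K[z]+\inf_{\alpha,\beta}(c^\ab z)\le f-g\quad\text{in }\Om .
\]
In particular, the comparison principle holds for $F$ in bounded open sets.
\end{lemma}

\begin{proof}
Let $z-\varphi$ have a strict local maximum at $x_0$. Let $(x,y)$ maximize $u(x)-v(y)-\varphi(x)-|x-y|^2/(2\eps)$ near $(x_0,x_0)$. As $\eps\to0$ we have $x,y\to x_0$, $u(x)\to u(x_0)$, $v(y)\to v(x_0)$ and $|x-y|^2/\eps\to0$. Apply the theorem on sums \cite[Theorem 3.2 and Example 3.6]{CIL} and subtract the two viscosity inequalities. A difference of two inf-sups is at least the infimum of the differences, so
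\[
\inf_{\alpha,\beta}\{-\Tr(A^\ab D^2_\X\varphi)-b^\ab\cdot D_\X\varphi+c^\ab z\}(x_0)\le(f-g)(x_0)+C|x-y|^2/\eps+o(1).
\]
This proves the inequality. If $f=g$, it gives $\E_K[z^+]\le0$, and comparison follows from (SMP).
\end{proof}

\begin{lemma}\label{spread}
Let $\Om$ be open and connected, $U\subset\Om$ open and nonempty, and $\Om'\subset\Om$ compact. There is $\theta>0$ such that $\inf_{\Om'}v\ge\theta\inf_Uv$ whenever $v\ge0$ and $\M^+(D^2_\X v)+K|D_\X v|+Kv\ge0$ in $\Om$.
\end{lemma}

\begin{proof}
Otherwise there are such functions with $v_j\ge1$ in $U$ and $\inf_{\Om'}v_j\to0$. The lower relaxed limit $v$ of $\min\{v_j,1\}$ satisfies the same inequality. It equals $1$ in $U$ and vanishes at a point of $\Om'$. This contradicts (SMP) for $-v$.
\end{proof}

The next statement is the Lyapunov test of \cite{BG1} for our operators, without subadditivity. With $w=\log\rho$ it gives back the sufficiency of \eqref{BGcond}.

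\begin{prop}\label{lyap}
Let $w$ be a Lyapunov function for \eqref{eq}. Then every subsolution $u\ge0$ with $\liminf_{r\to\infty}(\max_{S_r}u)/(\min_{S_r}w)=0$ is constant.
\end{prop}

\begin{proof}
Take $R$ so large that $w$ is a positive supersolution near $\{\rho\ge R\}$, and let $M=\max_{\overline B_R}u$. For $\eps>0$ the function $M+\eps w$ is a supersolution there. It lies above $u$ on $S_R$, and on $S_r$ for a sequence $r\to\infty$. By comparison, $u\le M+\eps w$ outside $B_R$. Letting $\eps\to0$, we see that $u$ attains its maximum, and (SMP) applies.
\end{proof}

\subsection{Local estimates}
We need compactness for families of solutions. Since the matrices $A^\ab$ are constant, it can be obtained without the Krylov--Safonov theory. We combine the blow-up method of Simon \cite{Si} with the Choquet--Deny argument for bounded harmonic functions on nilpotent groups (cf.\ \cite{DM}). The Harnack inequality then follows by the usual point selection, as in \cite[Chapter 4]{CC}.

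\begin{prop}\label{local}
Let $\Om$ be open and connected, $\Om'\subset\Om$ compact, and $|b|,c\le K$ in $\Om$.
\begin{itemize}
\item[(a)] The continuous solutions of $F[u]=f$ in $\Om$, with $f$ continuous and $|u|,|f|\le1$, have a common modulus of continuity on $\Om'$.
\item[(b)] The continuous solutions $u\ge0$ of $F[u]=0$ in $\Om$ satisfy $\max_{\Om'}u\le C\min_{\Om'}u$.
\end{itemize}
The modulus and the constant $C$ depend on $b$ and $c$ only through $K$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a group.} We use Folland's lifting theorem \cite{Fo}, in the form of \cite[Theorem 3.2]{BB}. It gives a Carnot group $\G=\R^n_x\times\R^{n'}_\xi$, with $n'\ge0$, whose left invariant generators act as $X_1,\dots,X_m$ on functions of $x$ alone.

A solution $u(x)$ also solves the lifted equation in $\Om\times\R^{n'}$. To see this, let a smooth $\varphi$ touch it from above at $(x_0,\xi_0)$, and put $\varphi_\eps=\varphi+\eps|\xi-\xi_0|^2$. By the implicit function theorem, the minimum $\psi(x)$ of $\varphi_\eps(x,\cdot)$ near $\xi_0$ is smooth near $x_0$. We have $u\le\psi\le\varphi_\eps$, with equality at the contact point. By ellipticity the subsolution inequality passes from $\psi$ to $\varphi_\eps$, and then to $\varphi$. Supersolutions are treated in the same way.

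We may thus work in $\G$. Let $e$ be the identity and $d$ the Carnot--Carath\'eodory distance, with balls $D_r(x)$ and $D_r=D_r(e)$. Left translations, and blow-ups by factors $r\le1$, preserve the class of equations and the bound $K$. Put $F_0(M)=\inf_\alpha\sup_\beta\{-\Tr(A^\ab M)\}$.

\smallskip
\emph{Step 2: if $F_0(D^2_\X v)=0$ in $\G$ and $|v(x)-v(y)|\le Cd(x,y)^{1/2}$, then $v$ is constant.} Let $\G=\G_1\supset\G_2\supset\dots\supset\{e\}$ be the lower central series. We show by downward induction that $v$ is invariant under each $\G_j$. Left and right invariance agree, because $\G_j$ is normal.

Assume invariance under $\G_{j+1}$, and let $g\in\G_j$. Then $v(gx)=v(xg)$ for all $x$. The function $v(xg)-v(x)$ is bounded by $Cd(e,g)^{1/2}$. Let $M$ be its supremum and $(x_k)$ a maximizing sequence. Along a subsequence, $v(x_k\,\cdot)-v(x_k)$ converges locally uniformly to a $\G_{j+1}$-invariant solution $\bar v$ with the same H\"older bound. The function
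\[
z(x)=\bar v(xg)-\bar v(x)=\bar v(gx)-\bar v(x)
\]
attains its maximum $M$ at $e$. The second expression is a difference of two solutions, so $z\equiv M$ by Lemma \ref{diff} and (SMP). Hence $k|M|=|\bar v(g^k)|\le C(k\,d(e,g))^{1/2}$ for all $k$, and $M=0$. Thus $v(xg)\le v(x)$ for all $x$ and all $g\in\G_j$, which gives the invariance.

\smallskip
\emph{Step 3: an estimate for Lipschitz functions.} Let $u$ be Lipschitz near $\overline D_1$, with $|u|\le2$ and
\begin{equation}\label{two}
-K'(|D_\X u|+1)\le F_0(D^2_\X u)\le K'(|D_\X u|+1)\quad\text{in }D_1 .
\end{equation}
Put $\ell(x)=1-d(e,x)$ and
\[
H(u)=\sup_{x\ne y\in D_1}\min\{\ell(x),\ell(y)\}^{1/2}\,\frac{|u(x)-u(y)|}{d(x,y)^{1/2}} .
\]
This is finite, since $|x-y|\le Cd(x,y)$ on bounded sets. We claim that $H(u)\le C(K')$.

Suppose instead that $H_k=H(u_k)\to\infty$. Choose $x_k,y_k$ at which the quotient is at least $H_k/2$. Let $r_k=d(x_k,y_k)$ and $\ell_k=\min\{\ell(x_k),\ell(y_k)\}$. Since $|u_k|\le2$, we have $\ell_k/r_k\to\infty$, and so $r_k\to0$. Define
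\[
v_k(x)=\frac{u_k(x_k\,\delta_{r_k}x)-u_k(x_k)}{a_k},\qquad a_k=H_k(r_k/\ell_k)^{1/2}.
\]
In $D_{\ell_k/(2r_k)}$ we have $|v_k(x)-v_k(y)|\le\sqrt2\,d(x,y)^{1/2}$. Also $v_k(e)=0$, and $|v_k|\ge1/2$ at some point of $\partial D_1$. The function $v_k$ satisfies \eqref{two} with $r_k|D_\X v_k|+r_k^2/a_k$ in place of $|D_\X u|+1$, and $r_k^2/a_k\to0$. A subsequence converges to a nonconstant function that contradicts Step 2.

\smallskip
\emph{Step 4: proof of {\rm(a)}.} It suffices to estimate in $D_{1/2}$ a solution $u$ given in $D_2$. Take $\zeta\in C_c^\infty(D_2)$ equal to $1$ near $\overline D_1$, and $\tilde u\in C_c(\G)$ equal to $u$ near the support of $\zeta$. For every $\tau>0$, the function $\tilde u$ solves
\[
\tau v+\inf_\alpha\sup_\beta\big\{-\zeta^2\Tr(A^\ab D^2_\X v)-\zeta^2b^\ab\cdot D_\X v+g^\ab\big\}=0,\qquad g^\ab=\zeta^2(c^\ab u-f)-\tau\tilde u .
\]
This has the form \eqref{res}. Fix $\tau$ large and replace $g^\ab$ by mollifications $g_j^\ab$, which converge uniformly in $x$ and in the indices. The corresponding solutions $v_j$ are Lipschitz, and $v_j\to\tilde u$ uniformly by comparison. For large $j$ we have $|v_j|\le2$ and $|\tau v_j+g_j^\ab|\le K+2$ in $D_1$. So $v_j$ satisfies \eqref{two} with $K'=K+2$. By Step 3, $H(u)\le C(K+2)$, where $C(\cdot)$ is the bound found there.

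\smallskip
\emph{Step 5: proof of {\rm(b)}.} Let $u\ge0$ be a solution in $D_4$. Lemma \ref{spread}, translated and rescaled, gives $p>0$ such that $\inf_{D_r(x)}u\le2^p\inf_{D_{2r}(x)}u$ for $x\in D_1$ and $r\le1$. By iteration,
\[
\inf_{D_r(x)}u\le(2/r)^p\,u(e).
\]
Let $x_0$ maximize $\ell^pu$ on $\overline D_1$; we may assume that the maximum is positive. Put $r=\ell(x_0)/2$. Then $u\le2^pu(x_0)$ in $D_r(x_0)$. By (a), rescaled, $u\ge u(x_0)/2$ in $D_{\theta r}(x_0)$. Hence $\ell(x_0)^pu(x_0)\le2(4/\theta)^pu(e)$, and so $\sup_{D_{1/2}}u\le Cu(e)$. A chain of small balls gives (b).
\end{proof}

\subsection{Coefficients of critical decay}
Under the bounds \eqref{fuchs} below, the Harnack inequality holds on all large annuli with the same constant. For linear uniformly elliptic operators this is the Fuchsian setting of Pinchover \cite{Pin}.

\begin{thm}\label{evans}
Assume {\rm(H)}, {\rm(A)} and
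\begin{equation}\label{fuchs}
|b|\le K(1+\rho)^{-1},\qquad c\le K(1+\rho)^{-2}.
\end{equation}
Then \eqref{eq} has a positive, continuous, nonconstant subsolution $\Phi$ which is a solution in $\{\rho>1\}$. Every nonconstant subsolution $u\ge0$ satisfies
\begin{equation}\label{least}
\liminf_{r\to\infty}\frac{\max_{S_r}u}{\max_{S_r}\Phi}>0 .
\end{equation}
The following are equivalent: {\rm(i)} \eqref{L} holds; {\rm(ii)} $\Phi$ is unbounded; {\rm(iii)} there is a Lyapunov function.
\end{thm}

\begin{proof}
Fix $c_0\in C_c(B_1)$ with $c_0\ge0$ and $c_0\not\equiv0$. Let $\zeta_k\in C_c^\infty(\R^n)$ equal $1$ in $B_{k+1}$. Let $f_k\ge0$ be continuous, not identically zero, and supported in $B_{k+1}\setminus\overline B_k$. The equation
\[
k^{-1}v+\zeta_k^2\,(F[v]+c_0v)=f_k
\]
has the form \eqref{res}. Its solution $v_k$ is nonnegative and does not vanish identically in $B_{k+1}$. So it is positive there, by Lemma \ref{spread}. In $B_k$ it solves $F[v]+(c_0+k^{-1})v=0$. By Proposition \ref{local}, a subsequence of $v_k/v_k(0)$ converges locally uniformly to a positive solution $\Phi$ of
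\[
F[\Phi]+c_0\Phi=0\quad\text{in }\R^n .
\]
This function is a subsolution of \eqref{eq} and a solution for $\rho>1$. It is not constant, because $c_0\not\equiv0$.

The function $\Phi\circ\delta_r$ solves an equation with coefficients $rb\circ\delta_r$ and $r^2(c+c_0)\circ\delta_r$. By \eqref{fuchs}, these are bounded on compact subsets of $\R^n\setminus\{0\}$, uniformly in $r\ge1$. Since $\R^n\setminus\{0\}$ is connected, Proposition \ref{local} gives, for each $L\ge1$,
\begin{equation}\label{ann}
\max_{r/L\le\rho\le Lr}\Phi\le C_L\min_{r/L\le\rho\le Lr}\Phi,\qquad r\ge1 .
\end{equation}

If $\Phi$ is bounded, then \eqref{L} fails, and \eqref{least} holds because $\max_{S_r}u=\max_{\overline B_r}u$ is nondecreasing. If $\Phi$ is unbounded, then $\min_{S_r}\Phi\ge C^{-1}\max_{\overline B_r}\Phi\to\infty$. So $\Phi$ is a Lyapunov function, and \eqref{least} follows from Proposition \ref{lyap}. That proposition also shows that (iii) implies (i).
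\end{proof}

\subsection{The scale invariant problem}
Let $b_\infty^\ab:\R^n\setminus\{0\}\to\R^m$ be locally bounded and locally Lipschitz, uniformly in the indices, with $b_\infty\circ\delta_r=r^{-1}b_\infty$. Denote by $F_\infty$ the operator \eqref{eq} with drift $b_\infty$ and $c=0$. We solve a cell problem for it by the vanishing discount method of ergodic control (see \cite{AL}).

\begin{prop}\label{cell}
There is a unique $\mu\in\R$ such that
\begin{equation}\label{celleq}
F_\infty[\log N]=\mu\rho^{-2}\quad\text{in }\R^n\setminus\{0\}
\end{equation}
for some gauge $N$. This gauge is unique up to a constant factor. Moreover, let $N'$ be any gauge.
\begin{itemize}
\item[(i)] If $\log N'$ is a supersolution of $F_\infty=0$, then $\mu\ge0$.
\item[(ii)] If $\log N'$ is a subsolution of $F_\infty=0$ but not a solution, then $\mu<0$.
\end{itemize}
\end{prop}

\begin{proof}
For $\eps>0$ consider the equation
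\[
\eps\chi+\rho^2F_\infty[\log\rho+\chi]=0\quad\text{in }\R^n\setminus\{0\},
\]
which is invariant under $\chi\mapsto\chi\circ\delta_r$. Let $C_0=\sup\rho^2|F_\infty[\log\rho]|<\infty$. The constants $-C_0/\eps$ and $C_0/\eps$ are a sub- and a supersolution. The supremum $\chi_\eps$ of all subsolutions between them is dilation invariant. By Perron's method \cite[Section 4]{CIL}, its upper envelope is a subsolution and its lower envelope is a supersolution.

The difference $z$ of the two envelopes attains its maximum, by invariance. Lemma \ref{diff}, with potential $\eps\rho^{-2}$, gives $\E_K[z]+\eps\rho^{-2}z\le0$ near a maximum point. Hence $z\le0$. So $\chi_\eps$ is a continuous solution, and $|\eps\chi_\eps|\le C_0$.

Set $w_\eps=\log\rho+\chi_\eps-\max\chi_\eps$, so that $F_\infty[w_\eps]=-\eps\chi_\eps\rho^{-2}$. Suppose that $o_\eps=\max\chi_\eps-\min\chi_\eps\to\infty$ along a sequence. By Proposition \ref{local}(a), a subsequence of $w_\eps/o_\eps$ converges locally uniformly. The limit is a dilation invariant solution of $F_\infty=0$ with oscillation $1$, which contradicts (SMP). Thus $o_\eps$ is bounded. Along a sequence $\eps\to0$, the functions $-\eps\chi_\eps$ converge to a constant $\mu$, and $w_\eps$ converges locally uniformly to a solution $\log N$ of \eqref{celleq}.

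Now let $N_1,N_2$ be gauges with $F_\infty[\log N_1]\le\mu_1\rho^{-2}$ and $F_\infty[\log N_2]\ge\mu_2\rho^{-2}$. The invariant function $z=\log(N_1/N_2)$ attains its maximum and locally satisfies $\E_K[z]\le(\mu_1-\mu_2)\rho^{-2}$. Therefore $\mu_2\le\mu_1$. If equality holds, then $z$ is constant by (SMP). This proves the uniqueness statements, (i) and (ii).
\end{proof}

In particular, the sign of $\mu$ does not depend on the choice of $\rho$.

\subsection{The necessary and sufficient condition}
We make the following assumptions for $\rho\ge1$.
\begin{itemize}
\item[(B)] $|b-b_\infty|\le\omega(\rho)/\rho$, where $b_\infty$ is as above, $\omega>0$ is nonincreasing, and $\int_1^\infty\omega(r)\,dr/r<\infty$.
\item[(C)] $\kappa\,q(\rho)\mathbf 1_\Gamma\le c\le q(\rho)$, where $\kappa>0$, $q\ge0$ is nonincreasing, and $\Gamma$ is a nonempty open set invariant under the dilations.
\end{itemize}
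The case $q\equiv0$ is allowed.

\begin{thm}\label{main}
Assume {\rm(H), (A), (B), (C)}, and let $\mu$ be the constant of Proposition \ref{cell}. Then \eqref{L} holds if and only if
\[
\mu\ge0\qquad\text{or}\qquad\int_1^\infty r\,q(r)\,dr=\infty .
\]
If $\mu\ge0$, every subsolution $u\ge0$ with $u=o(\log\rho)$ at infinity is constant. If $\mu>0$, the same is true with $\rho^\gamma$ in place of $\log\rho$, for some $\gamma>0$. If $\mu=0$ and $q\equiv0$, there is a nonconstant subsolution with $0\le u\le C\log(2+\rho)$.
\end{thm}

The proof uses three-sphere inequalities on the level sets of $w=\log N$, where $N$ solves \eqref{celleq}. Put $\Om=\{|w|<1\}$. For $k\in\mathbb N$, let $F_k$ be the operator with drift $b_k=e^k\,b\circ\delta_{e^k}$ and no potential. For large $k$, on $\overline\Om$ we have
\[
|b_k|\le K,\qquad|b_k-b_\infty|\le\omega_k:=C\omega(e^k/C),\qquad\text{and}\quad\sum_k\omega_k<\infty .
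\]

We also need a smooth function $\psi$ with
\begin{equation}\label{psi}
\psi\ge0,\qquad\E_K[\psi]\ge1\quad\text{on }\overline\Om .
\end{equation}
By homogeneity the vector $a=D_\X x_1$ is constant, and $a\ne0$ by the rank condition. Hence $\E_K[-e^{Lx_1}]=L|a|(\lambda L|a|-K)e^{Lx_1}$ is positive for large $L$. We can take $\psi=C_1-C_2e^{Lx_1}$.

\begin{lemma}\label{barrier}
There is $\vartheta\in[0,1/2]$, positive if $\mu\ne0$, such that the following hold for large $k$.
\begin{itemize}
\item[(a)] If $\mu\ge0$, there is $W_k\in C(\overline\Om)$ with $F_k[W_k]\ge0$ in $\Om$, $W_k\ge w$ on $\partial\Om$, and $W_k\le-\vartheta+C\omega_k$ on $\{w=0\}$.
\item[(b)] If $\mu\le0$, there is $W_k\in C(\overline\Om)$ with $F_k[W_k]\le0$ in $\Om$, $W_k\le w$ on $\partial\Om$, and $W_k\ge\vartheta-C\omega_k$ on $\{w=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $f(s)=(1-e^{-\omega_ks})/\omega_k$. For large $k$ we have $1/2\le f'\le2$ and $|f(s)-s|\le C\omega_k$ on $[-1,1]$. A test function touching $f(w)$ from below can be written locally as $f(\varphi)$, where $\varphi$ touches $w$ from below. Since $f''=-\omega_kf'$, at the contact point we get
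\[
F_k[f(\varphi)]\ge f'(\varphi)\big(F_\infty[\varphi]+\lambda\omega_k|D_\X\varphi|^2-\omega_k|D_\X\varphi|\big)\ge f'(\varphi)\Big(\frac{\mu}{\rho^2}-\frac{\omega_k}{4\lambda}\Big).
\]
Thus $F_k[f(w)]\ge\theta\mu-\omega_k/(2\lambda)$ in $\Om$.

Take $\zeta\in C_c^\infty(\Om)$ equal to $1$ on $\{w=0\}$. Let $\vartheta$ be a positive multiple of $\mu$, so small that $\vartheta\le1/2$ and $\E_K[-\vartheta\zeta]\ge-\theta\mu$. Adding a smooth function $h$ to a supersolution increases its lower bound for $F_k$ by at least $\E_K[h]$. Therefore
\[
W_k=f(w)-\vartheta\zeta+\frac{\omega_k}{2\lambda}\psi+C\omega_k
\]
has the required properties.

(b) The same computation, with all inequalities reversed, applies to
\[
W_k=\frac{e^{\omega_kw}-1}{\omega_k}+\vartheta\zeta-\frac{\omega_k}{2\lambda}\psi-C\omega_k ,
\]
where $\vartheta$ is a small positive multiple of $|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
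\emph{Step 1: $\mu\ge0$.} Let $u\ge0$ be a nonconstant subsolution. Put $M_k=\max_{\{N\le e^k\}}u$ and $\Delta_k=M_k-M_{k-1}$. By (SMP), $M_k$ is attained on $\{w=k\}$, and $\Delta_k>0$ for large $k$. Since $cu\ge0$, the function $u\circ\delta_{e^k}$ is a subsolution for $F_k$. Comparison with the function of Lemma \ref{barrier}(a) gives
\[
u\circ\delta_{e^k}\le\frac{M_{k+1}+M_{k-1}}2+\frac{M_{k+1}-M_{k-1}}2\,W_k\quad\text{in }\Om .
\]
Take the maximum on $\{w=0\}$ and write $\eps_k=\vartheta-C\omega_k$. We obtain $\Delta_{k+1}-\Delta_k\ge\eps_k(\Delta_k+\Delta_{k+1})$, that is,
\[
\Delta_{k+1}\ge\frac{1+\eps_k}{1-\eps_k}\,\Delta_k .
\]
As $\sum\omega_k<\infty$, it follows that $M_k\ge\theta k$ for large $k$. If $\mu>0$, then $M_k$ grows geometrically, at a rate independent of $u$. This proves \eqref{L} and the first two assertions on growth.

\smallskip
\emph{Step 2: $\int^\infty rq(r)\,dr=\infty$.} Note that $q>0$ in this case. Let $u\ge0$ be a subsolution, not identically zero, and put $M(r)=\max_{\overline B_r}u=\max_{S_r}u$. Fix a Euclidean ball $U\subset\Gamma\cap\{1<\rho<2\}$. Fix also $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ in a smaller ball $U'$. For large $r$ set
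\[
v=\frac{u\circ\delta_r}{M(4r)},\qquad t_r=\min\{1,\kappa r^2q(2r)\}.
\]
In the annulus $\{1/2<\rho<4\}$ we have $0\le v\le1$ and $\E_{K}[v]\le0$, with $K$ independent of $r$. In $U$ we have $\E_K[v]+t_rv\le0$.

Let $h=1-\theta t_r\zeta$, with $\theta\le1/2$. If $v-h$ had a positive maximum on $\overline U$, it would be attained at an interior point, where $v>1/2$. There we would have
\[
0\ge\E_K[h]+t_rv\ge t_r(1/2-C\theta),
\]
which is false for small $\theta$. So $1-v\ge\theta t_r$ in $U'$. Lemma \ref{spread} then gives $1-v\ge\theta't_r$ on $S_1$, with $\theta'\in(0,1)$ independent of $r$. In other words,
\[
M(r)\le(1-\theta't_r)\,M(4r).
\]
Since $q$ is nonincreasing, $\sum_jt_{4^j}=\infty$. Hence $u$ is unbounded, and \eqref{L} holds.

\smallskip
\emph{Step 3: $\mu\le0$ and $\int^\infty rq(r)\,dr<\infty$.} By monotonicity $q(r)=O(r^{-2})$, so \eqref{fuchs} holds. Let $\Phi$ be given by Theorem \ref{evans}. Put $m_k=\min_{\{w=k\}}\Phi$, and now let $\Delta_k=m_k-m_{k-1}$. By (C) and \eqref{ann}, for large $k$,
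\[
F_k[\Phi\circ\delta_{e^k}]\ge-\tau_km_k\quad\text{in }\Om,\qquad\text{where }\tau_k=Ce^{2k}q(e^k/C),\quad\sum_k\tau_k<\infty .
\]
By \eqref{psi}, the function $V_k=\Phi\circ\delta_{e^k}+\tau_km_k\psi$ is a supersolution for $F_k$.

If $m_{k+1}\ge m_{k-1}$, comparison with the function of Lemma \ref{barrier}(b) gives
\[
V_k\ge\frac{m_{k+1}+m_{k-1}}2+\frac{m_{k+1}-m_{k-1}}2\,W_k\quad\text{in }\Om .
\]
On $\{w=0\}$ this yields $\Delta_k-\Delta_{k+1}+C\tau_km_k\ge\eps_k(\Delta_k+\Delta_{k+1})$, again with $\eps_k=\vartheta-C\omega_k$. If $m_{k+1}<m_{k-1}$, comparison with a constant gives $V_k\ge m_{k+1}$, and so $\Delta_{k+1}\le C\tau_km_k$. In both cases
\begin{equation}\label{rec}
\Delta_{k+1}^+\le\frac{1-\eps_k}{1+\eps_k}\,\Delta_k^++C\tau_km_k .
\end{equation}

Suppose that $\mu<0$. For large $k$ the fraction in \eqref{rec} is at most some $\nu<1$. Put $T_j=\sum_{k_0<k\le j}\Delta_k^+$, so that $m_k\le m_{k_0}+T_j$ for $k_0\le k\le j$. Summing \eqref{rec}, we find
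\[
T_j\le\nu(\Delta_{k_0}^++T_j)+C(m_{k_0}+T_j)\sum_{k\ge k_0}\tau_k .
\]
For large $k_0$ this bounds $T_j$ independently of $j$. So $(m_k)$ is bounded, $\Phi$ is bounded by \eqref{ann}, and \eqref{L} fails.

Finally, suppose that $\mu=0$ and $q\equiv0$. Then \eqref{rec} shows that $\Delta_k^+$ is bounded. Hence $m_k\le Ck$, and $\Phi\le C\log(2+\rho)$ by \eqref{ann}.
\end{proof}

Without a drift, the criterion for $\M^-$ is the same in all Carnot groups of homogeneous dimension at least three, and for all ellipticity constants.

\begin{cor}\label{schr}
Let $\X$ generate a Carnot group of homogeneous dimension $Q\ge3$, and let $c\ge0$ be continuous and satisfy {\rm(C)}. Then \eqref{L} holds for $\M^-(D^2_\X u)+c(x)u=0$ if and only if $\int_1^\infty rq(r)\,dr=\infty$.
\end{cor}

\begin{proof}
There is a gauge $N'$, smooth off the origin, with $\Delta_\X(N')^{2-Q}=0$ there \cite[Proposition 5.4.2]{BLU}. Then
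\[
\M^-(D^2_\X\log N')\le-\lambda\Delta_\X\log N'=-\lambda(Q-2)|D_\X\log N'|^2 .
\]
The right-hand side does not vanish identically, so $\mu<0$ by Proposition \ref{cell}(ii).
\end{proof}

\begin{rem}
The class \eqref{eq} is closed under the duality $F\mapsto-F[-\,\cdot\,]$. Indeed, $\sup_\alpha\inf_\beta a(\alpha,\beta)=\inf_\pi\sup_\alpha a(\alpha,\pi(\alpha))$, where $\pi$ ranges over all maps between the two index sets. So each result has a counterpart for nonpositive supersolutions. The sufficient conditions also apply to every operator $G\ge F$. This includes the general uniformly subelliptic operators that are compared with \eqref{pucci} in \cite{BG1}.
\end{rem}

\section{The Heisenberg vector fields}\label{sec:heis}

\subsection{An integral test}
We return to the notation of Section \ref{sec:lin}. Here no size restriction on the coefficients is needed. The test below is a nonlinear version of the radial tests for diffusions in \cite{Kh}; see also \cite{CDC,Go}.

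Let $h$ and $q\ge0$ be continuous functions on $[1,\infty)$. Put $B=\Lambda(Q-1)+h$ and $\Psi(z)=\min\{z/\lambda,z/\Lambda\}$, and let $y$ solve
\begin{equation}\label{ode}
y'=\Psi\Big(q(r)-\frac{B(r)}r\,y\Big),\qquad y(1)=1 .
\end{equation}
The solution is global, and it is positive because $y'\ge-|By|/(\lambda r)$.

\begin{thm}\label{feller}
Consider equation \eqref{pucci} in $\He^d$ under assumption {\rm(A)}, and the inequalities
\begin{equation}\label{rad}
b^\alpha\cdot\eta\le h(\rho)|x_H|^2,\qquad c^\alpha\ge q(\rho)\frac{|x_H|^2}{\rho^2}\qquad\text{for large }\rho .
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{rad} holds uniformly in $\alpha$ and $\int_1^\infty y=\infty$, then \eqref{L} holds. More precisely, every subsolution $u\ge0$ with $u=o(\int_1^\rho y)$ is constant.
\item[(b)] If the two opposite inequalities hold for one $\alpha$ and $\int_1^\infty y<\infty$, then \eqref{L} fails.
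\end{itemize}
\end{thm}

\begin{proof}
Let $f$ be any primitive of $y$. By \cite{CT} (see also \cite[Lemma 4.1]{BG1}), the eigenvalues of $D^2_\X f(\rho)$ are $|x_H|^2/\rho^2$ times $y'$, $3y/\rho$ and $y/\rho$. The last one has multiplicity $2d-2$. Since $\Psi^{-1}(z)=\max\{\lambda z,\Lambda z\}$, equation \eqref{ode} gives
\[
\M^-(D^2_\X f(\rho))=-\frac{|x_H|^2}{\rho^2}\Big(\Psi^{-1}(y')+\Lambda(Q-1)\frac y\rho\Big)=-\frac{|x_H|^2}{\rho^2}\Big(q-\frac{hy}\rho\Big).
\]
Therefore
\[
F[f(\rho)]=\inf_\alpha\Big\{c^\alpha f-q\frac{|x_H|^2}{\rho^2}+\frac y{\rho^3}\big(h|x_H|^2-b^\alpha\cdot\eta\big)\Big\}.
\]
In case (a), take $f=1+\int_1^ry$. Then $f(\rho)$ is a Lyapunov function, and Proposition \ref{lyap} applies.

In case (b), take $f=\int_R^ry$, with $R$ so large that $f\le1$. Then $f(\rho)$ is a subsolution near $\{\rho\ge R\}$. Its positive part, extended by zero to $B_R$, is a bounded nonconstant subsolution in $\He^d$.
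\end{proof}

\begin{cor}\label{explicit}
Suppose that equality holds in \eqref{rad}.
\begin{itemize}
\item[(i)] If $q\equiv0$, then \eqref{L} holds if and only if
\[
\int_1^\infty\exp\Big(-\int_1^r\max\Big\{\frac{B(\tau)}\lambda,\frac{B(\tau)}\Lambda\Big\}\frac{d\tau}\tau\Big)\,dr=\infty .
\]
\item[(ii)] If $h$ is constant, then \eqref{L} holds if and only if $h\le\lambda-\Lambda(Q-1)$ or $\int_1^\infty rq(r)\,dr=\infty$. Here $q$ need not be monotone.
\end{itemize}
\end{cor}

\begin{proof}
In case (i), the integrand is the solution of \eqref{ode}. In case (ii), if $B\le\lambda$, then $y'\ge-y/r$ and so $y\ge1/r$. If $p=B/\lambda>1$, then $q/\Lambda\le y'+py/r\le q/\lambda$. Hence $y$ is comparable to $r^{-p}(1+\int_1^r\tau^pq(\tau)\,d\tau)$, and Fubini's theorem concludes the proof.
\end{proof}

\subsection{Earlier conditions and sharpness}

\begin{ex}[Borderline drifts]
Let $c=0$, and let $b=h(\rho)\eta/\rho^4$ for large $\rho$. Since $|\eta|^2=|x_H|^2\rho^4$, equality holds in \eqref{rad}. Take
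\[
h(r)=\lambda-\Lambda(Q-1)+\frac{\lambda\kappa}{\log r}\qquad\text{for large }r .
\]
Condition \eqref{BGcond} requires $\kappa\le0$, whereas Corollary \ref{explicit} shows that \eqref{L} holds exactly for $\kappa\le1$. For every $\kappa$ the limit operator satisfies $F_\infty[\log\rho]=0$, so $\mu=0$. Thus the Dini condition in (B) cannot be weakened to $\omega(r)=O(1/\log r)$.
\end{ex}

\begin{ex}[Small potentials]
For $b=0$, condition \eqref{BGcond} asks that
\[
c\ge(\Lambda(Q-1)-\lambda)\frac{|x_H|^2}{\rho^4\log\rho}
\]
in all directions. By Corollary \ref{schr}, it is enough that $c\ge\kappa/(\rho^2\log\rho\,\log\log\rho)$ for large $\rho$ in a single cone, with any $\kappa>0$. On the other hand, \eqref{L} fails if $c\le C/(\rho^2\log\rho\,(\log\log\rho)^{1+\eps})$ for large $\rho$, with $\eps>0$.

The condition of \cite{BMP} for the sub-Laplacian, with the Kor\'anyi gauge, is that $\int^\infty r^{1-Q}\exp\{C(\int^r\sqrt q)^2\}\,dr=\infty$ for some $C$. It fails for $q=1/(r^2\log r\,\log\log r)$, even when the lower bound is imposed in all directions.
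\end{ex}

\begin{ex}[A drift that needs another gauge]
Let $c=0$ and $b=-g(x)x_H$, with $g\ge0$ locally Lipschitz. Then $b\cdot\eta/|x_H|^2=-g|x_H|^2$ tends to zero at the vertical axis, so \eqref{BGcond} never holds. Nevertheless, \eqref{L} holds if $g\ge\kappa_0/\rho^2$ for large $\rho$, where $\kappa_0=\kappa_0(d,\lambda,\Lambda)$. This includes the Ornstein--Uhlenbeck drift $b=-x_H$.

To prove it, let $P=\eps s^2+t^2$ with $\eps=\lambda/(Q\Lambda)$, and let $w=\frac14\log P$. By \eqref{st}, $D_\X w=\xi/P$ with $\xi=\eps sx_H+tx_H^\perp$, and
\[
P\,D^2_\X w=2\eps\,x_H\otimes x_H+\eps sI+2x_H^\perp\otimes x_H^\perp-\frac4P\,\xi\otimes\xi .
\]
As $s/|t|\to0$, the last two terms add up to $-2x_H^\perp\otimes x_H^\perp+o(s)$. Hence
\[
P\,\M^-(D^2_\X w)\ge s\,(2\lambda-\eps Q\Lambda+o(1))=s\,(\lambda+o(1)).
\]
This is nonnegative in a cone $\{s\le\theta|t|\}$. The drift term $-b\cdot D_\X w=\eps gs^2/P$ is nonnegative everywhere. Outside the cone it is at least $g/C$, while $|D^2_\X w|\le C/\rho^2$. So $w$ is a Lyapunov function if $\kappa_0$ is large.
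\end{ex}

Finally, consider a general potential with $0\le c\le C\rho^{-2}$. The Green function of the sub-Laplacian suggests that Corollary \ref{schr} might extend to it, with the criterion $\int c\,\rho^{2-Q}\,dx=\infty$. This is false whenever $\lambda<\Lambda$, already in the Euclidean case. So the lower bound in (C) cannot be replaced by this integral condition.

\begin{cex}\label{thin}
Let $n\ge3$, $X_i=\partial_i$ and $\lambda<\Lambda$. We construct a continuous $c$ with $0\le c\le C(1+|x|)^{-2}$ and $\int c\,|x|^{2-n}dx=\infty$, such that \eqref{L} fails for $\M^-(D^2u)+cu=0$.

Put $p=1+(n-1)\Lambda/\lambda>n$ and $\ell=\log|x|$. Fix a unit vector $x_0$, and let $r=|x-x_0|$ and $D=\{r<1/4\}$. Below, cutoff functions take values in $[0,1]$ and equal $1$ near $x_0$. With a cutoff $\zeta\in C_c^\infty(D)$, set
\[
h=-3\delta^n\zeta\,(\delta^2+r^2)^{(2-n)/2}.
\]
Then $\Delta h\ge-C\delta^n$ and $D^2h(x_0)=3(n-2)I$. We fix $\delta$ so small that $\Delta(\ell+h)>0$ on $\overline D$. Since $D^2\ell(x_0)\ge-I$, we also have $D^2(\ell+h)\ge I$ in a ball $D'\subset D$ centered at $x_0$.

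With a cutoff $\zeta'\in C_c^\infty(D')$, set $h_\eps=-\kappa\zeta'(\eps^2+r^2)^{(2-p)/2}$. Let $A$ have eigenvalue $\lambda$ in the direction of $x-x_0$, and $\Lambda$ in the orthogonal directions. In a fixed neighborhood of $x_0$,
\[
\Tr(AD^2h_\eps)=\kappa\lambda p(p-2)\,\eps^2(\eps^2+r^2)^{-1-p/2},
\]
and elsewhere $|D^2h_\eps|\le C\kappa$. So for small fixed $\kappa$ there is $\theta>0$ such that, for all small $\eps$,
\begin{equation}\label{bump}
\M^-(D^2(\ell+h+h_\eps))\le-\theta\big(1+\eps^{-p}\mathbf 1_{\{r<\eps\}}\big)\quad\text{in }D .
\end{equation}

Now let $\gamma=p/n>1$ and $\eps_k=k^{-1/n}$. The function $u_0=-\ell^{1-\gamma}/(\gamma-1)$ is subharmonic for large $|x|$. The Hessian of $u_0(e^k\,\cdot)$ in $D$ is $k^{-\gamma}(D^2\ell+o(1))$. For large $k_0$ define
\[
u=u_0+\sum_{k\ge k_0}k^{-\gamma}(h+h_{\eps_k})(e^{-k}\,\cdot).
\]
The terms of the sum have disjoint supports and are $O(\eps_k^2)$, because $k^{-\gamma}\eps_k^{-p}=1$. Thus $u\le u_0<0$, and $u\to0$ at infinity. By \eqref{bump}, $\M^-(D^2u)\le0$ for large $|x|$, and $\M^-(D^2u)\le-\theta e^{-2k}$ in the ball $E_k$ of center $e^kx_0$ and radius $\eps_ke^k$.

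Choose $c$ continuous and vanishing outside $\bigcup_{k\ge k_0}E_k$, with $0\le c\le\theta e^{-2k}$ in $E_k$ and equality in the concentric ball of half the radius. Then $\int c\,|x|^{2-n}dx\ge C^{-1}\sum\eps_k^n=\infty$. Take $R$ large, so that the value $-a$ of $u_0$ on $\{|x|=R\}$ lies in $(-1,0)$. The function equal to $(u+a)^+$ for $|x|>R$ and to zero elsewhere is a nonconstant subsolution with values in $[0,1]$.
\end{cex}

\end{document}
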